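\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wq}{\mathbb{W}_q}
\newcommand{\Lq}{\mathbb{L}_q}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\intE}{\operatorname{int}(E^+)}

\title[Coexistence Solutions by Schauder's Theorem]
{On Coexistence Solutions of Nonlocal Parabolic Systems: A Proof by Schauder's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Walker's global bifurcation theorems for steady states of two age-structured diffusive species. The parameter and one of the densities are eliminated, which leaves a single fixed point equation in a cone. Schauder's theorem yields the global continuum and the contraction principle yields the local curve. No bifurcation theorem and no degree computation is needed. Two conjectures of Walker are confirmed along the way.
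\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper gives a simple proof of the results of Walker \cite{W} on the system
\begin{align}
\partial_a u-\Delta u&=-\alpha_1u^2+\alpha_2uv\,, & u(0)&=\eta\int_0^{a_m}b_1(a)u(a)\rd a\,,\label{1}\\
\partial_a v-\Delta v&=-\beta_1v^2+\beta_2uv\,, & v(0)&=\xi\int_0^{a_m}b_2(a)v(a)\rd a\,.\label{2}
\end{align}
The unknowns are equilibrium densities of two species. They depend on age $a\in J:=[0,a_m]$ and on position $x$ in a bounded smooth domain $\Om\subset\R^n$, and they vanish on $\partial\Om$. We take $\alpha_1,\beta_1>0$ and absorb the signs $\pm$ of \cite{W} into $\alpha_2,\beta_2$. As in \cite{W}, the fertility profiles satisfy
\begin{equation}\label{b}
0\le b_j\in L_\infty(J)\,,\qquad b_j(a)>0\ \text{ near } a_m\,,\qquad \int_0^{a_m}b_j(a)e^{-\lambda_1a}\rd a=1\,.
\end{equation}
Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. Its positive eigenfunction with maximum $1$ is denoted by $\varphi_1$.

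Fix $\xi>0$ and $q>n+2$, and put
$$
\Wq:=L_q(J,W_{q,D}^2(\Om))\cap W_q^1(J,L_q(\Om))\,,
$$
where $D$ indicates zero boundary values. For a function, $w>0$ means $w\ge0$ and $w\ne0$, and $\|w\|$ is the supremum norm. Let $\fS\subset\R^+\times\Wq\times\Wq$ be the set of \emph{coexistence solutions}, that is, of solutions $(\eta,u,v)$ with $u,v>0$. A \emph{bifurcation point} is an element of $\overline{\fS}\setminus\fS$, and a \emph{continuum} is a closed connected set. For $v=0$ and $\eta>1$, problem \eqref{1} has a unique solution $u_\eta>0$ (see Lemma~\ref{logistic}). Likewise \eqref{2} defines $v_\xi$ if $\xi>1$. This gives the semi-trivial branches
$$
\fB_1:=\{(\eta,u_\eta,0)\,;\,\eta>1\}\,,\qquad \fB_2:=\{(\eta,0,v_\xi)\,;\,\eta\ge0\}\quad(\text{if }\xi>1)\,.
$$

\subsection{Cooperative Systems}

The main theorem is the following.

\begin{thm}\label{T1}
Let $\alpha_2,\beta_2>0$ and $0<\xi<1$. There is a point $p=(\eta_0,u_{\eta_0},0)\in\fB_1$ with the following properties.
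\begin{itemize}
\item[(i)] $\overline{\fS}=\fS\cup\{p\}$. Thus $p$ is a bifurcation point, and it is the only one.
\item[(ii)] For some $\ve>0$, the elements of $\overline{\fS}$ with $\|v\|\le\ve$ form a continuous curve starting at $p$ and parametrized by $\|v\|\in[0,\ve]$.
\item[(iii)] The component $\fC$ of $p$ in $\overline{\fS}$ is an unbounded continuum on which $\|v\|$ takes every value in $[0,\infty)$. The set $\fC\setminus\{p\}\subset\fS$ is connected.
\end{itemize}
\end{thm}

This contains \cite[Thm.~1.1]{W}, which is stated for $\xi\in(\nu,1)$ with some $\nu\in[0,1)$. It also shows that $\nu=0$, as conjectured in \cite[Rem.~3.1]{W}. The same method gives the other results of \cite{W}, which we list under their original numbers.

\begin{thm}\label{T2}
Let $\alpha_2,\beta_2>0$ and $\xi>1$. There is a point $p=(\eta_1,0,v_\xi)\in\fB_2$ with $0<\eta_1<1$ for which {\rm(i)--(iii)} hold with $\|u\|$ in place of $\|v\|$.
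\end{thm}

\begin{cor}\label{C3}
In both theorems, $\fC$ is unbounded in the $u$-component and in the $v$-component.
\end{cor}

\subsection{Competing Systems}

Here the continuum links the two semi-trivial branches.

\begin{thm}\label{T4}
Let $\alpha_2,\beta_2<0$. If $\xi\le1$, then $\fS=\emptyset$. If $\xi>1$, there are points $p=(\eta_2,0,v_\xi)\in\fB_2$ and $p'=(\eta_3,u_{\eta_3},0)\in\fB_1$ with $\eta_2,\eta_3>1$, and a continuum $\fC\subset\fS\cup\{p,p'\}$ containing both. Near $p$ it is a continuous curve. If in addition
\begin{equation}\label{dom}
|\beta_2|\ge\alpha_1\,,\qquad \beta_1\ge|\alpha_2|\,,\qquad b_1\ge b_2\,,
\end{equation}
then $1<\eta\le\xi$ on $\fC$.
\end{thm}

In \cite{W} the link is obtained under \eqref{dom} or for $\xi$ below a threshold. That it exists for every $\xi>1$ is conjectured in \cite[Rem.~5.5]{W}.

\subsection{Predator-Prey Systems}

The proof of Theorem~\ref{T1} does not use the sign of $\alpha_2$, so it also covers a prey $u$ and a predator $v$.

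\begin{thm}\label{T5}
Let $\alpha_2<0<\beta_2$ and $0<\xi<1$. Then the conclusions of Theorem~\ref{T1} hold, and the $\eta$-projection of $\fC$ contains $[\eta_0,\infty)$.
\end{thm}

The extra integrability condition on $b_2$ in \cite[Cor.~1.3, Thm.~1.5]{W} is thus not needed.

\medskip

The proof of Theorem~\ref{T1} in \cite{W} linearizes along $\fB_1$. It verifies the hypotheses of the Crandall--Rabinowitz theorem, shows by analyticity that the singular parameter values are discrete, and computes a jump of the fixed point index. It then applies the global theorems of Rabinowitz and L\'opez-G\'omez \cite{LG}, proves that the continuum stays positive, and excludes two of three alternatives. Later work on a system with cross-diffusion \cite{W3} uses instead the unilateral theorem of Shi and Wang \cite{SW}, which rests on a degree for Fredholm maps.

None of these steps occurs below. We observe that \emph{every} $v\ge0$ determines exactly one pair $(\eta,u)$ which solves \eqref{1} and makes $\xi$ the principal eigenvalue of \eqref{2} with frozen coefficients. If $Z(v)$ is the normalized principal eigenfunction, the whole system becomes
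$$
v=\|v\|\,Z(v)\,.
$$
Positivity is now automatic, and the branch $\fB_1$ has shrunk to the single point $v=0$. What makes the elimination possible for all $v$ is that $u$ cancels from a weighted sum of two logarithmic estimates, see \eqref{key}.

Several ingredients are borrowed. Solving one equation for one species at fixed parameters is the decoupling method of Blat and Brown \cite{BB}. Applying Schauder's theorem to normalized eigenfunctions goes back at least to Wolkowisky \cite{Wo}. Lemma~\ref{fix}(a) is a case of the continuation theorem of Leray--Schauder and Browder \cite{Br}, and its derivation from a fixed point theorem by a cut-off function is known, see \cite{SS} and \cite[Rem.~2.1]{Ams}. The logarithmic test function in Lemma~\ref{log} is familiar from periodic-parabolic eigenvalue problems \cite{He}. The operator $H$ in Lemma~\ref{eig}, and the comparison and barrier arguments for a single species, come from \cite{W2}. All these lemmas are proved here.

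Section~\ref{S2} collects the tools, one of which is proved in Appendix~\ref{SA}. Theorem~\ref{T1} is proved in Section~\ref{S3}, together with Theorem~\ref{T5}. Sections~\ref{S4} and~\ref{S5} treat the remaining results and are not needed for the main theorem.

\section{Notations and Preliminaries}\label{S2}

We set
\begin{gather*}
X:=C(J\times\bar\Om)\,,\qquad E:=W_{q,D}^{2-2/q}(\Om)\,,\qquad \Lq:=L_q(J\times\Om)\,,\\
L:=\partial_a-\Delta\,,\qquad B_jw:=\int_0^{a_m}b_j(a)w(a)\rd a\,.
\end{gather*}
The positive cones are $X^+$ and $E^+$. As $E\hookrightarrow C^1(\bar\Om)$, the cone $E^+$ has interior points, and these are positive throughout $\Om$. The operator $B_j:\Wq\to W_{q,D}^2(\Om)$ is bounded, hence compact as an operator into $E$. We use three standard facts.

\smallskip
\noindent\emph{Maximal regularity} \cite{A2,LSU}. The space $\Wq$ embeds into $C(J,E)$, and compactly into $X$. For $h\in X$, the map $w\mapsto((L+h)w,w(0))$ is an isomorphism $\Wq\to\Lq\times E$. We call its inverse $S_h$.

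\smallskip
\noindent\emph{Maximum principle} \cite{DK,LSU}. Let $h\in X$ and $w\in\Wq+C^1(J)$. If $(L+h)w\ge0$ and $w\ge0$ on the parabolic boundary, then $w\ge0$. If moreover $w\in\Wq$ and $w(a_0)\ne0$, then $w(a)\in\intE$ for $a>a_0$.

\smallskip
\noindent\emph{Krein--Rutman theorem} \cite[Thm.~3.2]{A1}. Let $H$ be a compact linear operator on $E$ mapping $E^+\setminus\{0\}$ into $\intE$. Its spectral radius $r(H)$ is positive and is an algebraically simple eigenvalue. It has an eigenvector in $\intE$ and an eigenfunctional $\psi$ that is positive on $E^+\setminus\{0\}$. No other eigenvalue has a positive eigenvector.

\begin{lem}\label{eig}
Let $h\in X$ and $j\in\{1,2\}$.
\begin{itemize}
\item[(a)] Exactly one pair $(\sigma,w)=(\sigma_j(h),w_j(h))\in\R\times\Wq$ satisfies
$$
(L+h)w=0\,,\qquad w(0)=\sigma B_jw\,,\qquad w>0\,,\qquad\|w\|=1\,.
$$
Moreover, $\sigma>0$, $w(a)\in\intE$ for all $a\in J$, and $\sigma_j(0)=1$.
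\item[(b)] If $0<\eta<\sigma_j(h)$, then $w\mapsto((L+h)w,\,w(0)-\eta B_jw)$ is an isomorphism $\Wq\to\Lq\times E$ with positive inverse.
\item[(c)] $\sigma_j\in C^1(X,\R)$ and $\sigma_j'(h)k>0$ for $k>0$. In particular, $\sigma_j$ is strictly increasing.
\item[(d)] $w_j:X\to\Wq$ is locally Lipschitz and bounded on bounded sets.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{b} and the maximum principle, $B_jS_h(f,\phi)\in\intE$ if $f,\phi\ge0$ are not both zero. So the Krein--Rutman theorem applies to $H:=B_jS_h(0,\cdot)$. The equations $(L+h)w=f$, $w(0)-\eta B_jw=g$ are equivalent to
\begin{equation}\label{lin}
w=S_h(f,\phi)\,,\qquad(1-\eta H)\phi=g+\eta B_jS_h(f,0)\,.
\end{equation}
This gives (a) with $\sigma=1/r(H)$, and (b) by the Neumann series. For $h=0$ the pair is $(1,e^{-\lambda_1a}\varphi_1)$.

The operators $S_h$ and $H$ depend smoothly on $h$. By the implicit function theorem, the simple eigenvalue $r(H)$ and its eigenvector have local $C^1$ continuations, and the eigenvector stays in $\intE$. Hence $\sigma_j$ is $C^1$, and locally $w_j=w/\|w\|$ with a $C^1$ map $h\mapsto w\in\Wq$. So $w_j$ is locally Lipschitz. The derivatives $\dot\sigma,\dot w$ in a direction $k>0$ satisfy
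$$
(L+h)\dot w=-kw\,,\qquad \dot w(0)-\sigma B_j\dot w=\dot\sigma B_jw\,.
$$
Applying $\psi$ to \eqref{lin} gives $\dot\sigma\langle\psi,B_jw\rangle=\sigma\langle\psi,B_jS_h(kw,0)\rangle>0$, which proves (c).

Finally, let $\|h\|\le M$ and $w=w_j(h)$. Then $\sigma_j(h)\le\sigma_j(M)$. Maximal regularity of $L$ and the inequality $\|\cdot\|_E\le\delta\|\cdot\|_{W_q^2}+c_\delta\|\cdot\|_{L_q}$, with $\delta$ small, yield
$$
\|w\|_{\Wq}\le c(M)\big(1+\|B_jw\|_E\big)\le\tfrac12\|w\|_{\Wq}+c'(M)\,.
$$
This completes (d).
\end{proof}

In the next estimate it is essential that one functional serves both species.

\begin{lem}\label{log}
There are $c_0\in\R$ and a bounded linear functional $\Lambda$ on $X$ such that
$$
\log\sigma_j(h)\le c_0+\Lambda(h)\,,\qquad h\in X\,,\quad j=1,2\,.
$$
\end{lem}

\begin{proof}
Fix $\rho\in C_c^\infty(\Om)$ with $\int_\Om\rho^2=1$. Put $b:=\min\{b_1,b_2\}$ and $m:=\int_Jb>0$. The function $w:=w_j(h)$ has a positive minimum on $J\times\operatorname{supp}\rho$. Thus $y(a):=\int_\Om\rho^2\log w(a)$ is absolutely continuous, and integration by parts gives
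$$
-y'=\int_\Om\rho^2\Big(h-\frac{\Delta w}{w}\Big)
=\int_\Om\Big(\rho^2h+|\nabla\rho|^2-\Big|\nabla\rho-\rho\frac{\nabla w}{w}\Big|^2\Big)
\le\int_\Om\big(\rho^2h+|\nabla\rho|^2\big)\,.
$$
Since $w(0)\ge\sigma_j(h)\int_Jb(a)w(a)\rd a$, Jensen's inequality for the measure $b\rd a/m$ yields
\begin{align*}
\log\big(m\sigma_j(h)\big)&\le\frac1m\int_Jb(a)\big(y(0)-y(a)\big)\rd a\\
&\le a_m\int_\Om|\nabla\rho|^2+\frac1m\int_Jb(a)\int_0^a\!\int_\Om\rho^2h(s)\rd x\rd s\rd a\,.
\end{align*}
The last term is $\Lambda(h)$.
\end{proof}

The following lemma provides both the global continuum and the local curve.

\begin{lem}\label{fix}
Let $Z:X^+\to X^+$ be continuous, map bounded sets to relatively compact sets, and satisfy $\|Z(z)\|=1$ for all $z$. Let $C$ be the component of $0$ in the closed set
$$
F:=\{z\in X^+\,;\,z=\|z\|Z(z)\}\,.
$$
\begin{itemize}
\item[(a)] $C$ contains elements of every norm $R>0$.
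\item[(b)] Suppose $Z$ is Lipschitz near $0$. Then, for some $\ve>0$, the set $F$ has exactly one element $z(t)$ of each norm $t\in[0,\ve]$. The map $t\mapsto z(t)$ is continuous, and $C\setminus\{0\}$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
Write $K_R:=\{z\in X^+;\|z\|\le R\}$.

(a) Suppose $C$ has no element of norm $R$. The set $F\cap K_R$ is compact, and in a compact metric space each component is the intersection of the open-and-closed sets containing it. So $F\cap K_R$ is a disjoint union of compact sets $A$ and $A'$, where $A$ contains $0$ and no element of norm $R$. Choose a continuous $\tau:K_R\to[0,R]$ with $\tau=R$ on $A$ and $\tau=0$ on $A'$. By Schauder's theorem there is $z\in K_R$ with $z=\tau(z)Z(z)$. Then $\|z\|=\tau(z)$, so $z\in A\cup A'$. But $z\in A$ forces $\|z\|=R$, and $z\in A'$ forces $z=0\in A$. Both are impossible.

(b) For small $\ve$ and $0\le t\le\ve$, the map $tZ$ is a $\frac12$-contraction of $K_\ve$. Its fixed points are exactly the elements of $F$ of norm $t$. Hence $z(t)$ exists, is unique, and satisfies $\|z(t)-z(s)\|\le2|t-s|$. If $C\setminus\{0\}$ had a separation, the part not containing $z((0,\ve])$ would be open and closed in $C$, which is impossible.
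\end{proof}

Our last tool describes one species in a given environment $h$. For $h=0$ it is due to Walker \cite{W2}. The proof is in Appendix~\ref{SA}. Put $\gamma_1:=\alpha_1$ and $\gamma_2:=\beta_1$.

\begin{lem}\label{logistic}
For $\eta>0$ and $h\in X$, the problem
\begin{equation}\label{one}
(L+h+\gamma_ju)u=0\,,\qquad u(0)=\eta B_ju
\end{equation}
has a solution $u>0$ in $\Wq$ if and only if $\eta>\sigma_j(h)$, and this solution is unique. Denote it by $U_j(\eta,h)$, and put $U_j(\eta,h):=0$ for $\eta\le\sigma_j(h)$. Then:
\begin{itemize}
\item[(a)] $\|U_j(\eta,h)\|\le c(M)$ whenever $\eta\le M$ and $h\ge-M$.
\item[(b)] $U_j:(0,\infty)\times X\to\Wq$ is continuous. On $\{\eta>\sigma_j(h)\}$ it is $C^1$, with $\partial_\eta U_j>0$.
\end{itemize}
\end{lem}

\section{Cooperative Systems with $\xi<1$: Proof of Theorem~\ref{T1}}\label{S3}

Let $0<\xi<1$, $\beta_2>0$, and $\alpha_2\in\R$. The open set $O:=\{v\in X;\sigma_2(\beta_1v)>\xi\}$ contains $X^+$, since $\sigma_2$ is increasing and $\sigma_2(0)=1$. We eliminate $\eta$ and $u$ by means of the continuous function
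$$
G(\eta,v):=\sigma_2\big(\beta_1v-\beta_2U_1(\eta,-\alpha_2v)\big)\,,\qquad\eta>0\,,\quad v\in X\,.
$$

\begin{lem}\label{elim}
For each $v\in O$, the equation $G(\eta,v)=\xi$ has exactly one solution $\hat\eta(v)$, and $\hat u(v):=U_1(\hat\eta(v),-\alpha_2v)>0$. The map $(\hat\eta,\hat u):O\to\R\times\Wq$ is $C^1$, and $\hat\eta$ and $\|\hat u\|$ are bounded on bounded sets.
\end{lem}

\begin{proof}
For $\eta\le\sigma_1(-\alpha_2v)$ we have $G(\eta,v)=\sigma_2(\beta_1v)>\xi$. For larger $\eta$, the function $G$ is $C^1$ with $\partial_\eta G<0$, by Lemmas~\ref{eig}(c) and~\ref{logistic}(b). In this range $u:=U_1(\eta,-\alpha_2v)$ is positive, so
$$
\eta=\sigma_1(\alpha_1u-\alpha_2v)\,,\qquad G(\eta,v)=\sigma_2(\beta_1v-\beta_2u)\,.
$$
Apply Lemma~\ref{log} to both numbers and add the results with weights $\beta_2$ and $\alpha_1$. The terms with $\Lambda(u)$ cancel:
\begin{equation}\label{key}
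\beta_2\log\eta+\alpha_1\log G(\eta,v)\le(\alpha_1+\beta_2)c_0+(\alpha_1\beta_1-\alpha_2\beta_2)\Lambda(v)\,.
\end{equation}
Thus $G(\eta,v)\to0$ as $\eta\to\infty$. So $\hat\eta(v)$ exists, is unique, and exceeds $\sigma_1(-\alpha_2v)$. The implicit function theorem shows that $\hat\eta$ is $C^1$, and hence so is $\hat u$. On bounded sets, \eqref{key} with $G=\xi$ bounds $\hat\eta$, and then Lemma~\ref{logistic}(a) bounds $\|\hat u\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $v\in X^+$ define
$$
Z(v):=w_2\big(\beta_1v-\beta_2\hat u(v)\big)\,,\qquad\Gamma(v):=\big(\hat\eta(v),\,\hat u(v),\,\|v\|Z(v)\big)\,.
$$
By Lemmas~\ref{eig}(d) and~\ref{elim}, the map $Z:X^+\to\Wq$ is locally Lipschitz and bounded on bounded sets. As $\Wq$ embeds compactly into $X$, both parts of Lemma~\ref{fix} apply. Let $F$ and $C$ be as in that lemma.

By Lemmas~\ref{eig}(a) and~\ref{logistic}, a triple $(\eta,u,v)$ belongs to $\fS$ if and only if
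$$
u=U_1(\eta,-\alpha_2v)>0\,,\qquad\xi=\sigma_2(\beta_1v-\beta_2u)\,,\qquad v=\|v\|\,w_2(\beta_1v-\beta_2u)>0\,.
$$
The first two conditions say that $(\eta,u)=(\hat\eta(v),\hat u(v))$. The third then says that $v\in F\setminus\{0\}$. Therefore
$$
\Gamma(F\setminus\{0\})=\fS\,,\qquad\Gamma(0)=(\eta_0,u_{\eta_0},0)=:p\,,\quad\text{where }\eta_0:=\hat\eta(0)>1\,.
$$
The map $\Gamma:X^+\to\R\times\Wq\times\Wq$ is continuous, and on the closed set $F$ its third component is $v$ itself. Hence $\Gamma(F)=\fS\cup\{p\}$ is closed, and $\Gamma:F\to\Gamma(F)$ is a homeomorphism. Lemma~\ref{fix}(b) now gives (i) and (ii), with the curve $t\mapsto\Gamma(z(t))$. Since $\fC=\Gamma(C)$, the same lemma gives (iii).
\end{proof}

The number $\nu$ of \cite{W} is $\lim_{\eta\to\infty}G(\eta,0)$, which vanishes by \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{T5}]
Only the last assertion remains. On $\fS$ we have
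\begin{equation}\label{UU}
u=U_1(\eta,-\alpha_2v)\,,\qquad v=U_2(\xi,-\beta_2u)\,.
\end{equation}
Since $-\alpha_2v\ge0$, Lemma~\ref{logistic}(a) shows that a bound for $\eta$ on $\fC$ would bound first $\|u\|$ and then $\|v\|$. This contradicts (iii). So the $\eta$-projection of $\fC$ is an interval that contains $\eta_0$ and is unbounded above.
\end{proof}

\section{Cooperative Systems with $\xi>1$: Proof of Theorem~\ref{T2}}\label{S4}

Let $\xi>1$, and for the moment let $\alpha_2,\beta_2\in\R$ be arbitrary. This time we eliminate $\eta$ and $v$. For $u\in X^+$ put
\begin{gather*}
\hat v(u):=U_2(\xi,-\beta_2u)\,,\qquad Z(u):=w_1\big(\alpha_1u-\alpha_2\hat v(u)\big)\,,\\
\Gamma(u):=\big(\sigma_1(\alpha_1u-\alpha_2\hat v(u)),\,\|u\|Z(u),\,\hat v(u)\big)\,.
\end{gather*}
By Lemma~\ref{logistic}, $\hat v$ is continuous and $\|\hat v\|$ is bounded on bounded sets. Near $0$ the map $\hat v$ is positive and $C^1$, because $\xi>\sigma_2(0)$. So both parts of Lemma~\ref{fix} apply to $Z$.

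A nonzero $u$ lies in $F$ exactly when it solves \eqref{1} with $v=\hat v(u)$ and some $\eta$. We distinguish the cases $\hat v(u)>0$ and $\hat v(u)=0$. As in Section~\ref{S3}, we find that $\Gamma$ maps $F$ homeomorphically onto the closed set
\begin{equation}\label{image}
\Gamma(F)=\{p\}\cup\fS\cup\fR\,,
\end{equation}
where
$$
p:=\Gamma(0)=\big(\sigma_1(-\alpha_2v_\xi),0,v_\xi\big)\,,\qquad
\fR:=\{(\eta,u_\eta,0)\in\fB_1\,;\,\sigma_2(-\beta_2u_\eta)\ge\xi\}\,.
$$

\begin{proof}[Proof of Theorem~\ref{T2}]
For $\alpha_2,\beta_2>0$, monotonicity of $\sigma_j$ gives $\eta_1:=\sigma_1(-\alpha_2v_\xi)<1$ and $\fR=\emptyset$. The assertions follow from \eqref{image} and Lemma~\ref{fix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
For any $\xi>0$, each element of $\fS$ satisfies \eqref{UU}, and it satisfies \eqref{key} with $G=\xi$. By Lemma~\ref{logistic}(a), a bound for $\|u\|$ thus gives one for $\|v\|$. Conversely, a bound for $\|v\|$ gives one for $\eta$ and then for $\|u\|$. One of the two norms is unbounded on $\fC$, so both are.
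\end{proof}

\section{Competing Systems: Proof of Theorem~\ref{T4}}\label{S5}

Let $\alpha_2,\beta_2<0$. On $\fS$ we have
\begin{equation}\label{comp}
\eta=\sigma_1(\alpha_1u+|\alpha_2|v)>1\,,\qquad\xi=\sigma_2(\beta_1v+|\beta_2|u)>1\,.
\end{equation}
This settles the case $\xi\le1$. From now on let $\xi>1$.

\begin{lem}\label{bound}
The quantities $\eta$, $\|u\|$, and $\|v\|$ are bounded on $\fS$.
\end{lem}

\begin{proof}
By \eqref{UU} and Lemma~\ref{logistic}(a), there is $k$ with $\lambda_1+|\alpha_2|\|v\|\le k$ on $\fS$, and it suffices to bound $\eta$. Suppose $(\eta_i,u_i,v_i)\in\fS$ and $\eta_i\to\infty$. For $\delta>0$, the function
$$
f(a):=\frac{e^{-ka}}{\alpha_1(a+\delta)}
$$
satisfies $f'+kf+\alpha_1f^2\le0$, and $f(0)\le\eta_i\int_Jb_1f$ for large $i$. The comparison principle \eqref{cp} of Appendix~\ref{SA} gives $u_i\ge f\varphi_1$ for these $i$. Put $z_i:=v_i/\|v_i\|$ and $y_i(a):=\int_\Om z_i(a)\varphi_1\in(0,|\Om|]$. Since $0\le z_i\le1$, equation \eqref{2} and the Cauchy--Schwarz inequality yield
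$$
y_i'\le-|\beta_2|f\int_\Om z_i\varphi_1^2\le-\frac{|\beta_2|}{|\Om|}fy_i^2\,,\qquad\text{hence}\qquad
\frac1{y_i(a)}\ge\frac{|\beta_2|}{|\Om|}\int_0^af\,.
$$
Letting $i\to\infty$ and then $\delta\to0$, we obtain $y_i(a)\to0$ for each $a>0$. By dominated convergence, $y_i(0)=\xi\int_Jb_2y_i\to0$. As $0\le z_i\le1$, this implies $z_i(0)\to0$ in $L_q(\Om)$.

On the other hand, $Lz_i\le0$. So $\|z_i(0)\|=1$, and the heat kernel bound gives $\|z_i(a)\|\le c\,a^{-n/(2q)}\|z_i(0)\|_{L_q}$. Thus $1=\xi\|B_2z_i\|\le c'\|z_i(0)\|_{L_q}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We use \eqref{image}, with $\eta_2:=\sigma_1(|\alpha_2|v_\xi)>1$. By Lemma~\ref{fix}, the component $\Gamma(C)$ of $p$ is a continuous curve near $p$, and $\|u\|$ is unbounded on it. By Lemma~\ref{bound} it therefore meets $\fR$.

The function $\eta\mapsto\sigma_2(|\beta_2|u_\eta)$ is continuous and strictly increasing, and it tends to $1$ as $\eta\to1$. Since $\fR\ne\emptyset$, it equals $\xi$ at a unique $\eta_3>1$. Thus $\fR$ is the part $\eta\ge\eta_3$ of $\fB_1$. Being connected, $\fR$ lies in $\Gamma(C)$. Let $p'$ be its endpoint and put
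$$
\fC:=\{(\eta,u,v)\in\Gamma(C)\,;\,\sigma_2(\beta_1v+|\beta_2|u)=\xi\}=\Gamma(C)\cap\big(\fS\cup\{p,p'\}\big)\,.
$$
The closed sets $\fC$ and $\fR$ have the connected union $\Gamma(C)$, and they meet exactly in $p'$. Hence $\fC$ is connected, and it is the required continuum.

Finally, \eqref{dom} and \eqref{b} force $b_1=b_2$, so that $\sigma_1=\sigma_2$. The relations \eqref{comp} hold on all of $\fC$, and monotonicity gives $1<\eta\le\xi$.
\end{proof}

\appendix

\section{Auxiliary Results: Proof of Lemma~\ref{logistic}}\label{SA}

We write $\gamma:=\gamma_j$ and use only Lemmas~\ref{eig} and~\ref{fix}(a).

\smallskip
\noindent\emph{Necessity and uniqueness.} If $u>0$ solves \eqref{one}, then $\eta=\sigma_j(h+\gamma u)>\sigma_j(h)$. Moreover, for $z>0$ in $\Wq$,
\begin{equation}\label{cp}
(L+h+\gamma z)z\le0\,,\quad z(0)\le\eta B_jz\qquad\Longrightarrow\qquad z\le u\,.
\end{equation}
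Indeed, $d:=u-z$ satisfies $(L+h+\gamma u+\gamma z)d\ge0$ and $d(0)\ge\eta B_jd$. Since $\eta<\sigma_j(h+\gamma u+\gamma z)$, Lemma~\ref{eig}(b) gives $d\ge0$. Uniqueness follows from \eqref{cp}.

\smallskip
\noindent\emph{The bound} (a). Let $u>0$ solve \eqref{one} with $\eta\le M$ and $h\ge-M$, and put $s:=\|u(0)\|$. The function $y(a):=se^{Ma}/(1+\gamma sa)$ satisfies $y'\ge My-\gamma y^2$. Hence $(L+h+\gamma y+\gamma u)(y-u)\ge0$, and $u\le y$ by the maximum principle. The condition at $a=0$ then gives
$$
s\le M\|b_j\|_{L_\infty}e^{Ma_m}\gamma^{-1}\log(1+\gamma a_ms)\,.
$$
This bounds $s$, and with it $\|u\|\le se^{Ma_m}$.

\smallskip
\noindent\emph{Existence.} Apply Lemma~\ref{fix}(a) to $Z(u):=w_j(h+\gamma u)$. Each nonzero $u$ in the unbounded connected set $C$ solves \eqref{one} with $\eta=\sigma_j(h+\gamma u)$. This continuous function of $u$ equals $\sigma_j(h)$ at $u=0$, and it is unbounded on $C$ by (a). So it attains every value above $\sigma_j(h)$.

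\smallskip
\noindent\emph{The regularity} (b). At a solution $u>0$, the linearization of \eqref{one} with respect to $u$ is
$$
T:d\mapsto\big((L+h+2\gamma u)d,\;d(0)-\eta B_jd\big)\,.
$$
Since $\eta<\sigma_j(h+2\gamma u)$, it is an isomorphism with positive inverse. The implicit function theorem provides a $C^1$ family of solutions for nearby $(\eta,h)$. Their initial values stay in $\intE$, so they are positive and coincide with $U_j$. Also $\partial_\eta U_j=T^{-1}(0,B_ju)>0$.

It remains to prove continuity where $\eta\le\sigma_j(h)$. Let $(\eta_i,h_i)\to(\eta,h)$ and $u_i:=U_j(\eta_i,h_i)$. Then $u_i=\|u_i\|w_j(h_i+\gamma u_i)$, so (a) and Lemma~\ref{eig}(d) give $\|u_i\|_{\Wq}\le c\|u_i\|\le c'$. Hence $(u_i)$ is relatively compact in $X$. A nonzero accumulation point $u$ would satisfy $\eta=\sigma_j(h+\gamma u)>\sigma_j(h)$, which is excluded. Therefore $u_i\to0$ in $X$, and so in $\Wq$. \qed

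\end{document}
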